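\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,parskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\pos}{\mathtt{pos}}

\title{The complexity of a computably enumerable set\\ and the probability of enumerating it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A computably enumerable set $A$ has two natural measures of information content. One is the length $I(A)$ of the shortest program that enumerates it. The other is the negative logarithm $H(A)$ of the probability that a universal machine enumerates it when run on a random oracle. Up to an additive constant, $H(A)\leq I(A)$. In 1977 Solovay proved that $I(A)\leq 3H(A)+O(\log H(A))$, and Vereshchagin later reduced the factor to 2 for finite sets. We show that the optimal factor is 1: every computably enumerable set satisfies $I(A)\leq H(A)+O(H(A)^{3/4}\log H(A))$. The earlier bounds rest on a combinatorial game in which a quadratic loss is unavoidable. We replace it with a game that keeps track of measure, and give a strategy whose loss is subpolynomial.
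\end{abstract}

\section{Introduction}
A machine that consults a random oracle may enumerate a given set of numbers by luck. De Leeuw, Moore, Shannon and Shapiro \cite{LMSS} showed that if this happens with positive probability, then the set can be enumerated with no oracle at all. Their theorem does not say how long the deterministic program has to be.

For halting computations the corresponding question is answered by the coding theorem of Levin and Chaitin: a string produced with probability $2^{-n}$ has a description of length $n+O(1)$. Enumerations are harder to handle. The machine never announces that its output is complete, and a program that follows a wrong guess cannot take back what it has printed. In this paper we show that the coding theorem nevertheless holds for enumerations, up to a term of lower order.

\subsection{Previous work and the place of our results}
Chaitin \cite{Ch} introduced the complexity $I(A)$ and the entropy $H(A)$ of a computably enumerable (c.e.) set, and raised the problem of comparing them. Solovay \cite{So} proved that
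\[
I(A)\leq 3H(A)+O(\log H(A)),
\]
and an account of this result can be found in \cite[Chapter 16]{DH}. Vereshchagin \cite{Ve} obtained the factor 2 for finite sets. These works leave the optimal factor undetermined, even in the finite case. We also recall a recent announcement of the factor 2 for infinite sets, which we associate with Shen but for which we cannot supply a reference. The reduction in Section \ref{reduction} may overlap with it, and we claim no priority for that step.

There is a known obstacle at 2. The proofs of Solovay and Vereshchagin use a game due to Martin, in which $k$ candidates are followed by about $k^2$ enumerations, and Ageev \cite{Ag} showed that a quadratic number is necessary in that game. Similarly, Felsner \cite{Fe} showed that covering an upward growing partial order of width $k$ on-line requires $k(k+1)/2$ chains. Martin's game makes no use of the transitivity of inclusion, and Felsner's makes no use of measure. Our strategy depends on having both.

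Related to ours is the work of Barmpalias, Cenzer and Porter \cite{BCP} on probabilities of machine behaviour. They observe that a $\Pi^0_2$ behaviour such as totality, although it is not open, can be handled through open sets with finite approximations that are correct infinitely often. Its probability then becomes accessible to allocation arguments of Kraft--Chaitin type. They use this to characterize probabilities as random reals. Our approximations are similar, but serve to turn probability into short programs. The behaviour that concerns us is `the domain is exactly $A$', of which totality is the case $A=\Nat$. The main difficulty is that a bounded supply of codes has to be shared among infinitely many approximations, and most of the paper is devoted to this.

\subsection{Machines, probabilities and descriptions}
As in \cite{BCP}, an oracle machine $U$ is {\em universal} if there is a computable prefix-free sequence of strings $(\sigma_e)$ such that $U$ with oracle $\sigma_e\ast X$ behaves like the $e$th machine with oracle $X$. Fix such a machine, and let $W^X$ be the domain of the function that it computes with oracle $X$. Let $\mu$ be the uniform measure, $K$ the prefix-free complexity, and $(W_e)$ a standard list of the c.e.\ sets. Logarithms are to base 2.

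\begin{defi}[Complexity and entropy of a set]
For a c.e.\ set $A$ let
\[
I(A)=\min\{K(e)\ |\ W_e=A\}
\qquad\textrm{and}\qquad
H(A)=-\log\mu\{X\ |\ W^X=A\}.
\]
\end{defi}

A machine can read a prefix-free description of $e$ from its oracle and then enumerate $W_e$. Hence $H(A)\leq I(A)+O(1)$.

\subsection{An asymptotic coding theorem for enumerations}
Our main result is a matching upper bound.

\begin{thm}[Coding theorem for c.e.\ sets]\label{main}
There is a constant $c$ such that every c.e.\ set $A$ satisfies
\[
I(A)\leq H(A)+c\cdot H(A)^{3/4}\log\big(2+H(A)\big)+c.
\]
In particular $I(A)/H(A)\to 1$ as $H(A)\to\infty$.
\end{thm}

By universality the theorem transfers to every machine. Applying it to a machine that enumerates a graph gives the following.

\begin{coro}[Partial functions]
If an oracle machine $M$ computes the partial function $f$ with probability at least $2^{-n}$, where $n\geq 2$, then $f$ has an index of complexity at most $n+O(n^{3/4}\log n)$. The constant depends only on $M$.
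\end{coro}

The combinatorial content of Theorem \ref{main} is the following statement about the {\em covering game}, which is defined in Section \ref{games}.

\begin{thm}[Covering with almost linearly many tokens]\label{cover}
Uniformly in $n\geq 2$, Bob has a computable strategy in the covering game of size $2^n$ which uses $2^{n+O(n^{3/4}\log n)}$ tokens.
\end{thm}

Section \ref{reduction} derives Theorem \ref{main} from Theorem \ref{cover}. Section \ref{walks} contains three estimates on random walks, and Section \ref{strategies} uses them to build the strategy.

\section{Background material, terminology and notation}
We refer to \cite{DH} for algorithmic information theory. We use the following standard facts.
\begin{itemize}
\item Dilworth's theorem \cite{Di}: a finite partial order with no antichain of more than $w$ elements is a union of $w$ chains.
\item Schur's test: a non-negative matrix with row sums at most $a$ and column sums at most $b$ has $\ell^2$ operator norm at most $\sqrt{ab}$.
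\item If a probability distribution $\tau'$ is supported on a set $S$, then its relative entropy $\sum_y\tau'(y)\log(\tau'(y)/\tau(y))$ with respect to a distribution $\tau$ is at least $-\log\tau(S)$. In particular it is non-negative.
\end{itemize}

\subsection{Positions and allocations}
Our games take place over a computable partial order with least element $\bot$, whose elements are called {\em positions}. A game involves a finite set of {\em tokens} and an interval $\Omega$ of {\em points}. Each token $j$ and each point $\omega$ has a position, denoted by $\pos(j)$ and $\pos(\omega)$. Positions start at $\bot$ and can only increase.

Sets of points are finite unions of half-open rational intervals, and $|E|$ is the length of such a set $E$. Functions on $\Omega$ are rational step functions. All the operations below are therefore effective.

\begin{defi}[Allocation]
An allocation of a set of tokens assigns to each token $j$ a function $o_j\geq 0$ on $\Omega$ with integral 1, such that $o_j(\omega)>0$ only if $\pos(j)\leq\pos(\omega)$. The wealth of a point $\omega$ is $\sum_j o_j(\omega)$.
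\end{defi}

We think of $o_j$ as describing who owns the token $j$. If the points of a set share one position, then averaging every $o_j$ over this set gives another allocation.

\subsection{Two games}\label{games}
\begin{defi}[Covering game]
In the covering game of size $k$ we have $|\Omega|=k$. In each round Alice makes a request $(E,z)$, where $|E|=1$ and $z\geq\pos(\omega)$ for all $\omega\in E$. The points of $E$ move to $z$. Bob must then serve the request by bringing a token to $z$, and he may also move other tokens upwards.

A strategy for Bob has density $\rho$ if it uses $\rho k$ tokens and, initially and after every round, computes an allocation in which every point has wealth $\rho$.
\end{defi}

The density of a strategy can be raised by adding tokens that stay at $\bot$ and are owned uniformly. The allocation plays no part in the application, but our induction needs it. The induction also needs a variant in which Bob may lend tokens and receive them back later in large batches.

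\begin{defi}[Lending game]
In the game $\mathtt{LEND}(k,\sigma,d)$, where $k,\sigma,d$ are positive integers, we have $|\Omega|=k$. Each point is either free or on loan. Initially all points are free and Bob holds all the tokens. Each player may move the tokens in his or her possession upwards. Alice has two kinds of move.
\begin{enumerate}[(a)]
\item She may make a request $(E,z)$ as before, where $E$ consists of free points. Bob either serves it with one of his tokens, or moves $d$ of his tokens to $z$ and gives them to Alice. In the second case $E$ is called a loan at $z$, and its points go on loan.
\item She may make a repayment at a position $g$. For this she moves $d\sigma$ of her tokens to $g$ and gives them to Bob. She also names rational amounts $c_E\geq 0$ with sum $\sigma$, one for each loan $E$ at a position $\leq g$, where $c_E$ is at most the measure of the part of $E$ that is still on loan. Bob chooses a subset of measure $c_E$ from each of these parts. The chosen points move to $g$ and become free.
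\end{enumerate}
A strategy for Bob has density $\rho$ if there are $\rho k$ tokens in all and, initially and after every move, it computes an allocation of the tokens that Bob holds in which free points have wealth $\rho$ and points on loan have wealth $\rho-d$.
\end{defi}

A strategy for $\mathtt{LEND}(k,1,d)$ gives a strategy of the same density for the covering game of size $k$: whenever it lends at $z$, we repay the loan at once at $z$.

\section{From probabilities to requests}\label{reduction}
In this section we prove Theorem \ref{main}, assuming Theorem \ref{cover}. The first step is to approximate all the classes $\{X\ |\ W^X=A\}$ of large measure by a single sequence of clopen classes. As with the canonical approximations in \cite{BCP}, we only ask to be right infinitely often.

Let $W^X_s$ be the finite part of $W^X$ enumerated by stage $s$. We may assume that it depends only on the first $s$ bits of $X$.

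\begin{lem}[Approximating the likely sets]\label{approx}
Uniformly in $n$ we can enumerate a sequence of pairs $(C_t,F_t)$, where $C_t$ is a clopen class with $\mu(C_t)\geq 2^{-n}$ and $F_t$ is a finite set, such that:
\begin{enumerate}[(i)]
\item if $t'<t$ and $C_{t'}\cap C_t\neq\emptyset$, then $F_{t'}\subseteq F_t$;
\item if $H(A)<n$, then there is an infinite set $T$ such that $F_t\subseteq A$ for all $t\in T$, and each element of $A$ belongs to $F_t$ for all but finitely many $t\in T$.
\end{enumerate}
\end{lem}
\begin{proof}
We go through the triples $(l,F,s)$ with $l\leq s$ and $F$ finite, visiting each one infinitely often. When $(l,F,s)$ is visited, let $C$ consist of the oracles $X$ such that
\[
W^X_l\subseteq F\subseteq W^X_s
\]
and $s_{t'}<l$ for every class $C_{t'}$ enumerated so far that contains $X$. This class is clopen. If $\mu(C)\geq 2^{-n}$, we enumerate $(C,F)$ as the next pair $(C_t,F_t)$ and set $l_t=l$ and $s_t=s$.

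If $t'<t$ and $X\in C_{t'}\cap C_t$, then $F_{t'}\subseteq W^X_{s_{t'}}\subseteq W^X_{l_t}\subseteq F_t$. This proves (i). In this situation we also have $l_{t'}<l_t$. So classes with the same value of $l_t$ are disjoint, and each value occurs at most $2^n$ times.

For (ii), the class of $X$ with $W^X=A$ has measure greater than $2^{-n}$. For each element of $A$ we remove from it a small part on which that element appears late. This leaves a subclass $S$ with $\mu(S)\geq 2^{-n}$ such that every finite $F\subseteq A$ is contained in $W^X_s$ for a single $s$ and all $X\in S$. Let $T$ be the set of $t$ such that $C_t$ meets $S$.

Suppose that $T$ is finite. Choose $l$ larger than all $s_t$ with $t\in T$, let $F=\bigcup_{X\in S}W^X_l$, and choose $s\geq l$ with $F\subseteq W^X_s$ for all $X\in S$. At every visit to $(l,F,s)$ the class $C$ contains $S$. So infinitely many classes meeting $S$ are enumerated, which is a contradiction.

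Hence $T$ is infinite. For $t\in T$ and $X\in C_t\cap S$ we have $W^X_{l_t}\subseteq F_t\subseteq A$. Since $l_t\to\infty$, clause (ii) follows from the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{cover}]
Let the positions be the finite subsets of $\Nat$, ordered by inclusion. Given $n$, binary expansion identifies each clopen class $C$ with a subset of $\Omega=[0,2^n)$ of length $2^n\mu(C)$. Alice requests $(E_t,F_t)$, where $E_t$ is a subset of $C_t$ of length 1. These requests are legal by Lemma \ref{approx}(i). Bob answers with the strategy of Theorem \ref{cover}.

The positions of a token $j$ form an increasing sequence of finite sets. Their union $V_{n,j}$ is c.e.\ uniformly in $n$ and $j$. Suppose that $H(A)<n$, and let $T$ be as in Lemma \ref{approx}(ii). Some token $j$ serves the $t$th request for infinitely many $t\in T$. Every position of this token lies below a later one which is contained in $A$, and these positions exhaust $A$. So $V_{n,j}=A$.

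An index for $A$ is therefore described by a prefix-free code for $n$, followed by the number of the token. Hence $I(A)\leq n+O(n^{3/4}\log n)$, and it remains to take $n=\lfloor H(A)\rfloor+2$.
\end{proof}

\section{Walks on diffuse sequences of sets}\label{walks}
The estimates in this section will be used to bound the resources that are tied up at any one time. They concern a fixed finite configuration and involve no games.

Let $|\Omega|=k$, and fix a finite sequence of subsets of $\Omega$, called {\em pools}, each of measure $\sigma\geq 1$. We compare pools by their order in the sequence. The {\em successor} of a point of a pool $P$ is the next pool containing that point, if there is one. Let $R(P)$ be the set of points of $P$ with no successor. Let $\sigma f(P,P')$ be the measure of the points of $P$ with successor $P'$. The matrix $f$ has row and column sums at most 1. We assume throughout that the sequence is {\em $\eta$-diffuse}, which means that all entries of $f$ are at most $\eta$.

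A {\em walk} at a pool $P$ picks a point of $P$ uniformly and independently of its past. It moves to the successor of this point, or stops at $P$ if there is none. We say that $P'$ is {\em reachable} from $P$ if a walk from $P$ visits $P'$ with positive probability, allowing $P'=P$.

We also consider walks that start by picking a point of $\Omega$ and moving to the first pool that contains it, if any. We give the space of these walks total measure $k$. By induction along the sequence, the walks that visit $P$ have measure $\sigma$, and those that stop at $P$ have measure $|R(P)|$.

\subsection{Two elementary estimates}
First we show that diffuseness extends from single steps to whole walks.

\begin{lem}[Hitting probabilities]\label{hit}
A walk from $P$ visits any given pool $P'\neq P$ with probability at most $67\eta$.
\end{lem}
\begin{proof}
Let $s(b)$ be the probability of visiting the pool $b$. Let $B$ be the set of pools $b\neq P$ with $s(b)>64\eta$, and put $e(b)=s(b)-64\eta$ for $b\in B$. Since the column sums of $f$ are at most 1, for $b\in B$ we have
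\begin{equation}\label{excess}
e(b)\leq f(P,b)+\sum_{a\in B}e(a)f(a,b).
\end{equation}
For each $b$, the walk passes at most once from a pool $a<b$ to a pool $b'\geq b$. So $\sum_{a<b}s(a)\sum_{b'\geq b}f(a,b')\leq 1$, and therefore
\[
\sum_{a\in B}f(a,b)\sum_{b'\geq b}f(a,b')\leq\eta\cdot\frac{1}{64\eta}=\frac1{64}.
\]
Let $v$ be a real function on $B$. With all variables ranging over $B$,
\[
\sum_a\Big(\sum_b f(a,b)v(b)\Big)^2
\leq\sum_a\sum_{b\leq b'}f(a,b)f(a,b')\Big(8v(b)^2+\frac{v(b')^2}{8}\Big)
\leq\frac14\|v\|_2^2.
\]
So the restriction of $f$ to $B\times B$ has norm at most $1/2$. Each row and each column of $f$ has $\ell^2$ norm at most $\sqrt\eta$. Hence \eqref{excess} gives $\|e\|_2\leq 2\sqrt\eta$. Using \eqref{excess} again, with the Cauchy--Schwarz inequality, we get $e(b)\leq\eta+2\eta$.
\end{proof}

\begin{lem}[Sets where walks tend to stop]\label{stop}
Suppose that each pool $P$ has a subset $B_P$, possibly empty, at least half of which lies in $R(P)$. Given that a walk visits $P'$, the expected number of earlier pools $P$ at which it picked a point of $B_P$ is at most $\log k+2$.
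\end{lem}
\begin{proof}
After each such pick the walk continues with probability at most $1/2$. So the walks that continue after $t$ such picks have measure at most $k2^{-t}$. Since $\sigma\geq 1$, the expectation is at most $\sum_{t\geq1}\min\{1,k2^{-t}\}$.
\end{proof}

\subsection{Marks that cannot be collected are sparse}
A {\em mark} $j$ consists of a pool $P(j)$ and a probability density $o_j$ supported on it. The {\em walk from $j$} starts at $P(j)$, picks its first point according to $o_j$, and then continues as usual. Let $\nu_j(P)$ be the probability that it visits $P$ after leaving $P(j)$, and let $\tau_j(P)$ be the probability that it stops at $P$.

We say that $j$ is {\em near} $P$ if $\nu_j(P)>0$ and $\tau_j$ gives probability at least $1/2$ to the pools reachable from $P$. The following lemma is the main estimate of the paper. Its proof uses the familiar principle that the successive information gains of a Markov chain about its endpoint have a bounded sum.

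\begin{lem}[Sparsity of marks]\label{sparse}
There is an absolute constant $c_0$ with the following property. Let $N\geq1$ be an integer and let $k,D\leq 2^N$. Consider a family of at most $2^{2N}D$ marks such that $\sum_{j:P(j)=P}o_j\leq D$ for every pool $P$. If no pool has more than $2D\sigma/\eta$ marks near it, then for every pool $P$
\[
\sum_j\nu_j(P)\leq c_0N^4D\sigma .
\]
\end{lem}
\begin{proof}
When a walk picks the point $\omega$ at a pool, we let it {\em meet} at most one mark of that pool, meeting $j$ with probability $o_j(\omega)/D$. The walks that meet $j$ have measure $1/D$. Whatever their past, they continue as the walk from $j$. So $\sum_j\nu_j(P)/(D\sigma)$ is the expected number of marks met before $P$, given that the walk visits $P$.

Put $T=32N$ and $p=1/(2160T^2)$. Let each mark that is met be {\em selected} independently with probability $p$. Let $Q(j,j')$ be the probability that the next mark selected by the walk from $j$ is $j'$. The row sums of $Q$ are at most 1. So are the column sums, because the walks that select a given mark have the same measure $p/D$ for all marks. Write $Q=Q_1+Q_2$, where $Q_1$ retains the entries for which $j$ is near $P(j')$.

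We first bound $Q_1$. Fix $j'$ and let $P=P(j')$. A walk at $P$ meets $j'$ with probability $1/(D\sigma)$, so $Q(j,j')\leq p\nu_j(P)/(D\sigma)$. Let $\lambda_j$ be the probability that the walk from $j$ moves to $P$ in its first step. Each point of $P$ comes from at most one earlier pool, so $\sum_j\lambda_j\leq D\sigma$. By Lemma \ref{hit} we have $\nu_j(P)\leq\lambda_j+67\eta$. Hence
\[
\sum_jQ_1(j,j')\leq\frac{p}{D\sigma}\Big(D\sigma+67\eta\cdot\frac{2D\sigma}{\eta}\Big)=135p.
\]
Schur's test gives $\|Q_1\|\leq\sqrt{135p}=1/(4T)$.

Next we bound $Q_2^T$. Consider the walk from a mark $j_0$. Let $j_1,\dots,j_t$ be the marks that it selects, and let $Y$ be the pool where it stops. Comparing measures of walks shows that $\tau_j(Y)\leq D|R(Y)|$ for every $j$. By Jensen's inequality,
\begin{equation}\label{entropy}
\mathbb{E}\log\frac{\tau_{j_t}(Y)}{\tau_{j_0}(Y)}
\leq\log D+\log\mathbb{E}\frac{|R(Y)|}{\tau_{j_0}(Y)}
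\leq\log(Dk)\leq 2N.
\end{equation}
Given $j_0,\dots,j_{l+1}$, the distribution of $Y$ is $\tau_{j_{l+1}}$. So the left side of \eqref{entropy} is the expected sum, over $l<t$, of the relative entropy of $\tau_{j_{l+1}}$ with respect to $\tau_{j_l}$. All these terms are non-negative. The distribution $\tau_{j_{l+1}}$ is supported on the pools reachable from $P(j_{l+1})$. Hence the $l$th term is at least 1 whenever $j_l$ is not near $P(j_{l+1})$.

It follows that the expected number of transitions of type $Q_2$ is at most $2N$. By Markov's inequality the row sums of $Q_2^T$ are at most $2N/T=1/16$, and so $\|Q_2^T\|\leq 1/4$. Combining the two bounds,
\[
\|Q^T\|\leq\|Q_2^T\|+T\|Q_1\|\leq 1/2.
\]
Therefore the walks that select more than $uT$ marks have measure at most
\[
\frac pD\sum_{j,j'}Q^{uT}(j,j')\leq 2^{2N-u}
\]
for each $u\in\Nat$. Given that a walk visits $P$, the expected number of marks that it selects is thus at most $T(2N+2)$. The expected number that it meets is at most $T(2N+2)/p=O(N^4)$.
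\end{proof}

\section{Strategies for the covering game}\label{strategies}
In this section we prove Theorem \ref{cover}. The plan is as follows. We first show that Bob wins the lending game cheaply when the repayments are large. We then show how to divide the size of the repayments by a factor $m$ while multiplying the density only by a polylogarithmic factor. This step uses strategies for smaller covering games. Repeating it brings the size of the repayments down to 1.

\subsection{Large repayments}
\begin{lem}[Lending against large repayments]\label{top}
If $d\geq 2k/\sigma$, then Bob has a strategy of density $2d$ in $\mathtt{LEND}(k,\sigma,d)$.
\end{lem}
\begin{proof}
Bob answers every request by lending, and makes no other moves with his tokens. Each token that he holds is then at $\bot$ or at the position of a repayment. A position of the second kind has been visited by at least $d\sigma$ tokens, and no token visits two incomparable positions. So an antichain of such positions has at most $2dk/(d\sigma)\leq d$ elements. By Dilworth's theorem, Bob's tokens can be divided into at most $d$ chains.

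Let $(E,z)$ be a request. The points of $E$ own a total amount $2d$, all of it in tokens at positions $\leq z$. In each chain, list the tokens at positions $\leq z$ from the highest to the lowest. Suppose that $E$ owns an amount at least 1 of the tokens in a list. Then $E$ can buy out the other owners of the highest token, paying with equal amounts of its shares in the lower ones. The sellers may own these lower tokens, and nobody's wealth changes. We remove the highest token from the list and repeat.

At the end, $E$ owns less than 1 of what remains in each list. So it has become the sole owner of at least $d$ tokens. Bob lends $d$ of them and averages the rest of the allocation over $E$, whose points now have wealth $d$. At a repayment he chooses the required subsets arbitrarily, and allocates the $d\sigma$ returned tokens uniformly to the freed points.
\end{proof}

\subsection{From large repayments to smaller ones}
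\begin{lem}[Reducing the size of repayments]\label{step}
There is an absolute constant $c_1$ with the following property. Let $m\geq2$ and $\sigma$ be powers of 2, let $d$ be a multiple of $2m$, and let $N,h$ be positive integers with $h\geq c_1N^5$ and $k,d,h,m\sigma\leq 2^N$. Suppose that Bob has
\begin{enumerate}[(a)]
\item strategies of density $d/(2m)$ in the covering games of sizes $2,4,\dots,m\sigma$;
\item a strategy of density $\rho$ in $\mathtt{LEND}(hk,m\sigma,d)$.
\end{enumerate}
Then he has a strategy of density $h\rho$ in $\mathtt{LEND}(k,\sigma,d)$, obtained effectively from these.
\end{lem}

The idea is to use the tokens from each repayment to serve the requests that overlap substantially with the set of points it has freed. The other requests are passed to the game in (b). Only these can become loans, which makes the sequence of freed sets diffuse. Lemma \ref{sparse} then shows that the tokens which are no longer in use can be collected in batches of the size that (b) requires.

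\begin{proof}
Put $\eta=1/m$. We call the game to be played the {\em lower} game, with space $\Omega$. Bob simulates the game in (b), called the {\em upper} game, on a space $\Omega'$ of measure $hk$. There he takes the role of Alice against the given strategy. The two games use the same positions and the same $h\rho k$ tokens.

\medskip
\noindent{\bf Pools and packages.}
The set freed by a lower repayment at $g$ is a {\em pool} $P$, and we write $\pos(P)=g$. We use the notation of Section \ref{walks} for the pools created so far. The {\em label} of a point is the last pool that contains it, or $\bot$ if there is none. So $R(P)$ is the set of points with label $P$, and we define $R(\bot)$ accordingly. If $P'$ is reachable from $P$, then $\pos(P)\leq\pos(P')$.

Each of the $d\sigma$ tokens received with $P$ is placed in a {\em package}. Besides the token, a package contains:
\begin{itemize}
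\item a {\em debt}, which consists of amounts of outstanding upper loans, with total $1/d$;
\item a {\em reserve}, which is a set of free upper points of measure $1/d$.
\end{itemize}
These loans and points have positions $\leq\pos(P)$. We use the same letter for a package and its token.

The packages of $P$ are divided into {\em groups}, indexed by $0\leq i<\log(m\sigma)$. Group $i$ has $D_i\sigma2^{-i}$ packages, where $D_i=d/2$ for $i\geq1$ and $D_0$ is chosen to make the total $d\sigma$. Thus $d/2\leq D_i\leq d$ for all $i$, and there are at most $N$ groups. Group $i$ is
\[
\textrm{{\em waiting} if } |R(P)|>\sigma2^{-i},\qquad
\textrm{{\em finished} if } |R(P)|\leq\sigma2^{-i-1},
\]
and {\em running} otherwise. If $|R(P)|>\eta$, then exactly one group is running.

When group $i$ ceases to wait, we say that it {\em starts}. Bob then fixes a set $\Omega_i(P)$ of measure $\sigma2^{-i}$ which contains the new value of $R(P)$ and is contained in its previous value. Group 0 starts at once, with $\Omega_0(P)=P$. On $\Omega_i(P)$ he begins a covering game, with $\eta$ as the unit of measure and $\pos(P)$ as the least position. This game has size $m\sigma2^{-i}$, and by (a) he has a strategy for it that uses the tokens of the group. Normalized with respect to the measure on $\Omega$, its allocation consists of probability densities $o_j$ whose sum over the group is $D_i$ on $\Omega_i(P)$. Once the group is finished, this game receives no more requests and the $o_j$ stay fixed.

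\medskip
\noindent{\bf Weights and loads.}
Each package $j$ of a pool $P$ has a {\em weight} $w_j$, which is a probability density on $\Omega$. If its group is waiting, $w_j$ is uniform on $R(P)$. Otherwise we regard $j$ as the mark $(P,o_j)$ and put
\[
w_j=o_j\ \textrm{ on } R(P),\qquad w_j=\nu_j(P')/\sigma\ \textrm{ on } R(P')\textrm{ for } P'\neq P,
\]
with $w_j=0$ on $R(\bot)$. In this case the integral of $w_j$ over $R(P')$ is $\tau_j(P')$, for every pool $P'$.

A point where $o_j>0$ has a position above that of $j$, and so does its successor. Hence $\nu_j(P')>0$ implies $\pos(j)\leq\pos(P')$, and $w_j(\omega)>0$ implies $\pos(j)\leq\pos(\omega)$.

The {\em load} at a point is $\frac2d\sum_jw_j$, where the sum is over the packages currently in existence. On $R(P)$, each group of $P$ contributes at most 2 to the load. The packages of the earlier pools contribute the constant
\[
\ell(P)=\frac{2}{d\sigma}\sum_j\nu_j(P).
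\]
A change of allocation in a running group does not affect the load, since it preserves the sum of the $o_j$. A group that starts after $P$ has been created contributes nothing to $\ell(P)$. Hence $\ell(P)$ never increases.

\medskip
\noindent{\bf Invariants.}
The upper points that are not accounted for by packages are of two kinds.

First, each lower point has a {\em pocket}. The pockets of the free lower points are free upper points, assigned by a measure-preserving injection, and the position of a pocket is at most that of its lower point. Each lower loan corresponds to an upper loan at the same position. The pockets of its outstanding part are recorded simply as an equal amount of that upper loan.

Second, each label $P$ has {\em savings} $S(P)$. This is a set of free upper points with positions $\leq\pos(P)$, where $\pos(\bot)=\bot$.

Pockets, savings, reserves and debts together account for $\Omega'$ exactly. Bob also maintains the following conditions.
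\begin{enumerate}[(I1)]
\item The sequence of pools is $\eta$-diffuse.
\item For each label $P$, the sum of $|S(P)|$ and the integral of the load over $R(P)$ equals $(h-1)|R(P)|$.
\item For each pool $P$ we have $\ell(P)\leq h/4$.
\end{enumerate}
We take $c_1\geq8$, so that by (I3) the load is at most $h/4+2N\leq h/2$ everywhere. Initially there are no pools, and $S(\bot)$ consists of all the upper points that are not pockets.

\medskip
\noindent{\bf Answering a request $(E,z)$.}
Suppose that $|E\cap R(P)|>\eta$ for some pool $P$. Bob passes a subset of $E\cap R(P)$ of measure $\eta$, with position $z$, to the game of the running group of $P$. This serves the request.

Otherwise he requests the pockets of $E$ at $z$ in the upper game. If the upper strategy serves this request, then he has served $(E,z)$. If it lends $d$ tokens, he lends them on to Alice. The invariants are preserved in all cases, and
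\begin{equation}\label{loans}
\textrm{a new loan $E$ satisfies $|E\cap R(P)|\leq\eta$ for every pool $P$.}
\end{equation}

\medskip
\noindent{\bf Answering a repayment.}
This is done in three steps.

{\em Step 1: creating the pool.} From each loan $E$, Bob chooses a set of measure $c_E$ in which the labels occur in the same proportions as they did in $E$ when the loan was made. This is always possible, because the points that remain on loan keep their labels and hence these proportions. Let $P$ be the resulting pool. By \eqref{loans}, at most $\eta\sigma$ of it comes from any one earlier pool, so (I1) holds. The groups of the earlier pools start and finish as prescribed.

For each old label $P'$, the weight that was on $R(P')$ is now divided between the points that keep this label and the points that have passed to $P$. Each of the two parts carries an average load of at most $h/2$. So $S(P')$ can be divided between $P'$ and $P$ in such a way that (I2) holds for all labels.

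{\em Step 2: collecting tokens.} As long as some pool $P'$ has at least $dm\sigma$ finished packages near it, Bob takes exactly $dm\sigma$ of them and dissolves them, as follows. Their tokens and debts have positions $\leq\pos(P')$, and their debts add up to $m\sigma$. He uses these to make an upper repayment at $\pos(P')$. This frees a set of upper points of measure $m\sigma$, which he cuts into pieces of measure $1/d$, one for each package.

Consider one of these packages $j$. Let $\theta\geq1/2$ be the probability that $\tau_j$ gives to the pools reachable from $P'$. Each such pool $Y$ adds measure $\tau_j(Y)/(\theta d)$ from the piece of $j$ to its savings. This is at most $2\tau_j(Y)/d$. The reserve of $j$ is then divided so that every pool $Y$, whether reachable from $P'$ or not, receives a total of exactly $2\tau_j(Y)/d$. This uses up the piece and the reserve, and respects the condition on the positions of savings. The amount that each label receives is the load that it loses, so (I2) is preserved.

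Each collection removes packages, so Step 2 ends. We claim that $\ell(P)\leq h/4$ at that point. For fixed $i$, apply Lemma \ref{sparse} with $D=D_i$ to the finished packages of index $i$. The reserves are disjoint, so there are at most $dhk/2\leq2^{2N}D_i$ packages, counting the equally large debts. Fewer than $dm\sigma\leq2D_i\sigma/\eta$ of those of index $i$ are near any pool. Hence they contribute at most $2c_0N^4$ to $\ell(P)$. For the running groups, apply Lemma \ref{stop} to their sets $\Omega_i(\cdot)$, which shows that they contribute at most $2(N+2)$ in all. So
\[
\ell(P)\leq2c_0N^5+2(N+2)\leq h/4
\]
for a suitable $c_1$. This gives (I3).

{\em Step 3: forming the new packages.} By (I2) and (I3) we have $|S(P)|\geq2\sigma$. The old pockets of the points of $P$ are outstanding upper loans of total amount $\sigma$, and Bob divides them into $d\sigma$ debts. From $S(P)$ he takes measure $\sigma$ for the reserves, and measure $\sigma$ for new pockets for the points of $P$. The savings fall by $2\sigma$ and the integral of the load over $P$ rises by $2\sigma$. So (I2) is preserved.

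\medskip
\noindent{\bf The allocation.}
Bob holds the tokens of the upper strategy and the tokens in packages. Average the upper allocation over the outstanding part of each upper loan, so that equal amounts of the same loan are interchangeable. Now distribute $\Omega'$ fractionally among the lower points. Each point receives its pocket, and its share, according to $w_j$, of the debt and the reserve of every package $j$. It then receives enough of the savings of its label to bring its total to $h$. This is possible by (I2), since the load is at most $h-1$.

Each lower point takes over the upper wealth of what it has received, and each package token $j$ is allocated according to $w_j$. The conditions on positions show that this is an allocation. The debts received by $\omega$ amount to $\frac1d\sum_jw_j(\omega)$. They lower its wealth from $h\rho$ by $\sum_jw_j(\omega)$, which is exactly what it owns in package tokens. Its pocket lowers its wealth by a further $d$ if and only if $\omega$ is on loan. So the strategy has density $h\rho$.
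\end{proof}

\subsection{Proof of Theorem \ref{cover}}
By recursion on $n\geq1$ we construct a strategy for the covering game of size $2^n$, with an integer density $\rho_n\leq2^{n+2}$. Lemma \ref{top}, with $\sigma=1$ and $d=2^{n+1}$, always provides one of density $2^{n+2}$. We use it for small $n$, and also whenever it is better than the following one.

For large $n$ put
\[
a=\lceil\sqrt n\,\rceil,\qquad m=2^a,\qquad J=\Big\lfloor\frac{n-n^{3/4}}{a}\Big\rfloor,\qquad n'=aJ,
\]
and let $N=3n$ and $h=\lceil c_1\rceil N^5$. Then $h^J=2^{O(\sqrt n\log n)}$ and $n^{3/4}\leq n-n'\leq n^{3/4}+a$. Let
\[
d=2m\cdot\max\big\{\rho_1,\dots,\rho_{n'},\ 2^{n-n'}h^J\big\}.
\]
For large $n$ the numbers $2^nh^J$, $d$, $h$ and $m^J$ are all at most $2^N$.

By Lemma \ref{top}, Bob has a strategy of density $2d$ in $\mathtt{LEND}(2^nh^J,m^J,d)$. We apply Lemma \ref{step} to obtain strategies for $\mathtt{LEND}(2^nh^l,m^l,d)$, for $l=J-1,\dots,0$ in turn. The covering games required have size at most $m^J=2^{n'}$, so hypothesis (a) holds by the choice of $d$. The last strategy is for $\mathtt{LEND}(2^n,1,d)$. It gives a strategy of density $2dh^J$ for the covering game of size $2^n$.

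Hence there is an absolute constant $c_2$ such that, for large $n$,
\begin{equation}\label{rec}
\log\rho_n\leq c_2\sqrt n\log n+\max\big\{n^{3/4},\ \log\rho_1,\dots,\log\rho_{n'}\big\}.
\end{equation}
Let $u(n)=Cn^{3/4}\log(2n)$. Since $n-n'\geq n^{3/4}$, concavity gives $n^{3/4}-(n')^{3/4}\geq\frac34\sqrt n$, and so
\[
u(n)-u(n')\geq\tfrac34C\sqrt n\log n.
\]
For sufficiently large $C$, it follows from \eqref{rec} by induction that $\log\rho_n\leq u(n)$ for all $n$. The construction is effective, and the strategy uses $2^n\rho_n$ tokens. This proves Theorem \ref{cover}, and with it Theorem \ref{main}. \qed

\subsection{Limits of the method}
Theorem \ref{main} determines the factor in Solovay's inequality, but not the optimal error term. Our term comes from balancing two losses in \eqref{rec}, and we have no reason to think that it is sharp. In particular, we do not know whether $I(A)\leq H(A)+O(\log H(A))$ for all c.e.\ sets $A$. By Section \ref{reduction}, this would follow from a computable strategy for the covering game of size $k$ with $k(\log k)^{O(1)}$ tokens.

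\end{document}
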